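\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\hh}{\mathbb{H}}
\newcommand{\Rh}{\widehat{\mathbb{R}}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}
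\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Zero-free derivatives and dual pairs]{Zero-free automorphic forms with a zero-free derivative and dual pairs of eta quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be an automorphic form on a Fuchsian group of finite covolume, and suppose that neither $f$ nor its $n$-th derivative vanishes in the upper half-plane. For $n\geq 2$ we prove that $n=2$ and that, up to a constant and a M\"obius change of variable, $f$ is the inverse square of Jacobi's theta function. For $n=1$ we prove that the modular units of all levels give only finitely many examples, up to constants, powers and the action of $\GL_2(\qq)^+$. As a consequence we solve, at every level, the problem of Choi, Kim and Lim on dual pairs of eta quotients for all derivatives of order at least two: there are exactly four primitive pairs.
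\end{abstract}

\maketitle

\section{INTRODUCTION}

Let $\hh$ be the upper half-plane. For $z\in\hh$ write $q^a:=e^{2\pi i az}$, and let $D:=\frac{1}{2\pi i}\frac{d}{dz}$. An \emph{eta quotient} is a finite product $\prod_t\eta(tz)^{r_t}$ with $t\in\nn$ and $r_t\in\zz$, where $\eta(z)=q^{1/24}\prod_{m\geq1}(1-q^m)$. It has no zeros in $\hh$, and occasionally the same is true of one of its derivatives. For example,
\[
D\left(\frac{\eta^8(4z)}{\eta^8(z)}\right)=\frac{\eta^{20}(2z)}{\eta^{16}(z)},
\]
and the function
\[
f_0(z):=\frac{\eta^2(2z)}{\eta^4(z)}=\Big(\sum_{m\in\zz}(-1)^mq^{m^2}\Big)^{-2}
\]
satisfies
\begin{equation}\label{model}
D^2f_0=4\,\frac{\eta^{18}(2z)}{\eta^{12}(z)}.
\end{equation}

Eta quotients $f$ and $g$ of weights $1-n$ and $1+n$ form a \emph{dual pair of order $n$} if $D^nf$ is a nonzero constant multiple of $g$. Choi, Kim and Lim \cite{CKL} took up the problem of finding all dual pairs. They solved it for squarefree levels, and in general they restricted the weight and the primes dividing the level. Aygin and Toh \cite{AT} found $203$ pairs of order one and conjectured that there are no others. Akbary and Aygin \cite{AA} bounded the orders of zeros of Eisenstein series at cusps. They used their bound to settle order one at prime power levels and to study order two at level $4$.

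In this paper we put no restriction on the level, and of the hypothesis that $f$ and $D^nf$ are eta quotients we keep only the absence of zeros. Let $\Gamma\subset\PSL_2(\rr)$ be a \emph{lattice}, that is, a discrete subgroup of finite covolume. For $k\in\rr$ and $\sigma=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)\in\SL_2(\rr)$ put $(f|_k\sigma)(z)=(cz+d)^{-k}f(\sigma z)$, with any choice of branch. An \emph{automorphic form of weight $k$} on $\Gamma$ is a holomorphic function $f\not\equiv0$ on $\hh$ with two properties. First, $f|_k\gamma$ is a constant multiple of $f$ for each $\gamma\in\Gamma$. Second, whenever $\sigma^{-1}\Gamma\sigma$ has a cusp of width one at $\infty$, there is an expansion
\begin{equation}\label{cusp}
f|_k\sigma=q^a(c_0+c_1q+c_2q^2+\cdots),\qquad a\in\cc,\quad c_0\neq0.
\end{equation}
Thus the multiplier system is arbitrary, poles at the cusps are allowed, and $\Gamma$ need not be arithmetic. Our first theorem says that, even in this generality, \eqref{model} is the only example of higher order.

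\begin{theorem}\label{thmA}
Let $f$ be an automorphic form of weight $k$ on a lattice, and let $n\geq2$. Then $f\cdot D^nf$ has no zeros in $\hh$ if and only if $n=2$, $k=-1$ and
\[
f=C\,f_0|_{-1}\sigma\qquad\text{for some } C\in\cc^\times \text{ and } \sigma\in\SL_2(\rr).
\]
\end{theorem}

For $n=1$ the weight must be zero (Proposition \ref{weight}), and the answer depends on arithmetic. A \emph{modular unit} is a zero-free holomorphic function on $\hh$ that is invariant under some principal congruence subgroup $\Gamma(N)$ and is meromorphic at the cusps. Examples are the eta quotients of weight zero, the Siegel units and the Rogers--Ramanujan continued fraction. If $u$ is a modular unit with zero-free derivative, then so is each of its \emph{trivial extensions}
\[
C\,u(gz)^{\ell},\qquad C\in\cc^\times,\quad g\in\GL_2(\qq)^+,\quad \ell\in\zz\setminus\{0\}.
\]

\begin{theorem}\label{thmB}
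The modular units, of all levels, whose derivatives have no zeros in $\hh$ are the trivial extensions of finitely many functions. Moreover, let $L=\operatorname{lcm}(1,2,\dots,114)$. For each such unit $u$ there is a $g\in\GL_2(\qq)^+$ for which the logarithmic derivative of $u(gz)$ lies in $M_2(\Gamma(L^7))$.
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item Theorem \ref{thmB} fails for noncongruence subgroups. If $\lambda$ is Legendre's modular function, then $1-\lambda^{1/m}$ and its derivative are zero-free for every $m\in\nn$. The number of distinct absolute values that this function takes at the cusps is finite, tends to infinity with $m$, and is unchanged by trivial extensions.
\item Theorem \ref{thmA} fails if poles in $\hh$ are allowed. For $\Theta=\sum_{x,y\in\zz}q^{x^2+xy+y^2}$ the form $\Theta^3D^2(1/\Theta)$ lies in $S_6(\Gamma_0(3))$, and so it equals $-6\eta^6(z)\eta^6(3z)$.
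\item Theorem \ref{thmB} is effective, but the bound is far too large for a search, and we do not determine the finite list.
\end{enumerate}
\end{remarks}

We now return to eta quotients. To shorten the formulas we write $\eta_t$ for $\eta(tz)$.

\begin{corollary}\label{corA}
Let $f$ be an eta quotient of any level and weight, and let $n\geq2$. Then $D^nf$ is a nonzero constant multiple of an eta quotient if and only if $n=2$ and $f(z)=F(tz)$, where $t\in\nn$ and $F$ is one of the four functions differentiated below:
\begin{align*}
D^2\left(\frac{\eta_2^2}{\eta_1^4}\right)&=4\,\frac{\eta_2^{18}}{\eta_1^{12}},&
D^2\left(\frac{\eta_1^4\eta_4^4}{\eta_2^{10}}\right)&=-4\,\frac{\eta_1^{12}\eta_4^{12}}{\eta_2^{18}},\\
D^2\left(\frac{\eta_1^2}{\eta_2^4}\right)&=\frac1{16}\,\frac{\eta_1^{18}}{\eta_2^{12}},&
D^2\left(\frac{\eta_2^2}{\eta_1^2\eta_4^2}\right)&=\frac1{16}\,\frac{\eta_2^{42}}{\eta_1^{18}\eta_4^{18}}.
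\end{align*}
\end{corollary}

These identities are all transforms of the known identity \eqref{model}; what is new is that the list is complete. The level $4$ statement \cite[Theorem 1.6]{AA} mentions only $\eta_2^2/\eta_1^4$, and the other three functions should be added to it.

\begin{corollary}\label{corB}
Up to rational powers and the substitutions $z\mapsto tz$ with $t\in\qq_{>0}$, only finitely many eta quotients occur as the first member of a dual pair of any order.
\end{corollary}

Theorem \ref{thmA} is an automorphic counterpart of a theorem of Hayman \cite{Ha} and Clunie \cite{Cl}, which says that an entire function $f$ with $ff^{(n)}$ zero-free for some $n\geq2$ has the form $e^{az+b}$. The proofs are unrelated. Ours uses the equivariant function $z+kf/f'$, which Saber and Sebbar \cite{SS} employed to find critical points of modular forms; see \cite{IR} for further results of this kind and for higher depth. In our situation this function defines a projective structure with Fuchsian holonomy. We cut $\hh$ along the preimage of the real line, as Goldman \cite{Go} did for closed surfaces (see \cite{Gr} for punctured surfaces). We then apply the pull-back argument from the uniqueness part of Thurston's theorem on rational maps \cite{DH}. For Theorem \ref{thmB} we let $\SL_2(\qq_p)$ act on modular units modulo $p$-th powers, in the spirit of Ihara's lemma. The main inputs are the integrality of modular units \cite{KL}, the unbounded denominators theorem \cite{CDT} and Abramovich's gonality bound \cite{Ab}.

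Section \ref{sec2} reduces Theorem \ref{thmA} to the case $n=2$, $k=-1$. Section \ref{sec3} describes the map $z-f/f'$ in that case, and Section \ref{sec4} contains the proofs of Theorem \ref{thmA} and Corollary \ref{corA}. Theorem \ref{thmB} and Corollary \ref{corB} are proved in Section \ref{sec5}.

\section{The weight of $f$ and the orders of zeros of $f'/f$ at cusps}\label{sec2}

Put $\Rh=\rr\cup\{\infty\}$ and $\Ch=\cc\cup\{\infty\}$. Every orbit of a lattice on $\Rh$ is dense. We use Bol's identity
\begin{equation}\label{bol}
(F|_{1-n}\sigma)^{(n)}=F^{(n)}|_{1+n}\sigma,
\end{equation}
which holds for all holomorphic $F$ on $\hh$ and all $\sigma\in\SL_2(\rr)$.

By Selberg's lemma we may pass to a subgroup of finite index and assume, until the end of Section \ref{sec4}, that $\Gamma$ is torsion-free. Let $X=\Gamma\backslash\hh$, and let $-\mu<0$ be its Euler characteristic. The valence formula says that a nonzero holomorphic modular form of weight $2n$ on $\Gamma$ has $n\mu$ zeros, counting those at the cusps. To \emph{move a cusp to $\infty$} means to replace $f$ and $\Gamma$ by $f|_k\sigma$ and $\sigma^{-1}\Gamma\sigma$, with $\sigma$ as in \eqref{cusp}.

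\begin{proposition}\label{weight}
Let $f$ be an automorphic form of weight $k$, and let $n\geq1$. If $f^{(n)}$ has no zeros in $\hh$, then $k=1-n$.
\end{proposition}

\begin{proof}
With $(x)_m=x(x+1)\cdots(x+m-1)$, define
\[
Q_f(z,x)=\sum_{j=0}^n\binom nj(k+j)_{n-j}\,f^{(j)}(z)\,(z-x)^j.
\]
For real $x$ this equals $(z-x)^{1-k}\frac{d^n}{dz^n}\big((z-x)^{k+n-1}f(z)\big)$. Applying \eqref{bol} to the function $(z-\sigma x)^{k+n-1}f(z)$ gives
\begin{equation}\label{Qtrans}
Q_{f|_k\sigma}(z,x)=(cz+d)^{-k-n}(cx+d)^n\,Q_f(\sigma z,\sigma x),
\end{equation}
which is then an identity of polynomials in $x$. Regard $Q_f(z,\cdot)$ as a binary form of degree $n$, with roots $x_1(z),\dots,x_n(z)\in\Ch$. By \eqref{Qtrans}, each $\gamma\in\Gamma$ carries the roots at $z$ to the roots at $\gamma z$.

Since $f^{(n)}$ is zero-free, $\infty$ is never a root, and hence no point of $\Gamma\infty$ is ever a root. By Hurwitz's theorem, for each real $x$ the function $Q_f(\cdot,x)$ is zero-free or identically zero. In the second case every point of the infinite set $\Gamma x$ would be a root, which is impossible. So no root lies on $\Rh$. By \eqref{Qtrans} the same is true for every $f|_k\sigma$.

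The function
\[
V(z)=\sum_{j=1}^n\frac{|z-x_j(z)|^2}{\im z\,|\im x_j(z)|}
\]
is therefore continuous and $\Gamma$-invariant. Outside a discrete set the $x_j$ are locally holomorphic. There each term is identically zero or has a subharmonic logarithm, and the factor $1/\im z$ makes it strictly subharmonic wherever it is nonzero. In particular $V$ is subharmonic on $\hh$.

We claim that $V\to0$ at each cusp. Move the cusp to $\infty$ and put $y=\im z$. The numbers $Y_j=z-x_j$ are the roots of
\begin{equation}\label{monic}
\sum_{j=0}^n\binom nj(k+j)_{n-j}\frac{f^{(j)}(z)}{f^{(n)}(z)}\,Y^j.
\end{equation}
By \eqref{cusp}, the coefficients of this monic polynomial are bounded as $y\to\infty$, with one exception. If $a=0$ and $(k)_n\neq0$, then the constant coefficient is asymptotic to $Cq^{-e}$ for some $C\neq0$ and $e\geq1$. In that case every root satisfies $Y^n\sim-Cq^{-e}$. Follow one root continuously along a horizontal segment of length $2n$ at a large height $y$. Its argument changes by more than $2\pi$ while $|Y|>y$, so $\im Y=y$ at some point. This gives a real $x_j$, so the exception does not occur. Hence the $Y_j$ are bounded and $V=O(y^{-2})$.

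It follows that $V$ attains its maximum, so it is constant. Strict subharmonicity then forces $V=0$. Thus \eqref{monic} equals $Y^n$, and the coefficient of $Y^{n-1}$ gives $(k+n-1)f^{(n-1)}=0$. Therefore $k=1-n$.
\end{proof}

Now let $f$ be zero-free of weight $k\neq0$. No $f|_k\sigma$ is constant. For a cusp $r$ and $\sigma$ as in \eqref{cusp} with $\sigma\infty=r$, let $e_r$ be the order of vanishing at $q=0$ of the logarithmic derivative of $f|_k\sigma$. If $a\neq0$, then $e_r=0$. If $a=0$, then $e_r$ is the least $e\geq1$ with $c_e\neq0$. Sums over $r$ run over the cusps of $X$.

\begin{lemma}\label{orders}
If $f$ is a zero-free automorphic form of weight $k\neq0$, then $\sum_re_r\leq2\mu$.
\end{lemma}

\begin{proof}
We may assume that there is a cusp. Let $P=f'/f$. The logarithmic derivative of $f|_k\sigma$ is $\widetilde P=P|_2\sigma-kc/(cz+d)$, and differentiation gives
\[
\widetilde P'-\widetilde P^2/k=(P'-P^2/k)|_4\sigma.
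\]
So $P'-P^2/k$ is a holomorphic modular form of weight $4$ on $\Gamma$. Its order at $r$ is exactly $e_r$: the leading term comes from $\widetilde P^2$ if $a\neq0$ and from $\widetilde P'$ if $a=0$. The valence formula gives the bound.
\end{proof}

\begin{proposition}\label{reduction}
Let $f$ be an automorphic form of weight $k$ such that $ff^{(n)}$ is zero-free, where $n\geq2$. Then $n=2$, $k=-1$ and
\begin{equation}\label{count}
\sum_re_r=2\mu.
\end{equation}
\end{proposition}

\begin{proof}
By Proposition \ref{weight}, $k=1-n\neq0$. By \eqref{bol} and \eqref{cusp}, $f^{(n)}/f$ is a holomorphic modular form of weight $2n$ whose order at $r$ is $e_r$. It has no zeros in $\hh$, so $\sum_re_r=n\mu$. Lemma \ref{orders} now gives $n=2$.
\end{proof}

\section{The Newton map of $f$}\label{sec3}

Throughout this section $f$ has weight $-1$ and $ff''$ is zero-free. Define $h:\hh\to\Ch$ by
\[
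h(z)=z-\frac{f(z)}{f'(z)}.
\]
This is the root of $Q_f(z,\cdot)$ for $n=1$ and $k=-1$. By \eqref{Qtrans}, the map attached to $f|_{-1}\sigma$ is $\sigma^{-1}h\sigma$. In particular $h$ commutes with $\Gamma$. We have $h'=ff''/f'^2$, and the zeros of $f'$ are simple. Hence $h$ is locally biholomorphic.

Write $\hh^+=\hh$ and let $\hh^-$ be the lower half-plane. The set $Z=h^{-1}(\Rh)$ is a closed one-dimensional submanifold of $\hh$. We call its components \emph{sides} and denote the set of sides by $S$. The components of $h^{-1}(\hh^+)$ and $h^{-1}(\hh^-)$ are the \emph{positive} and \emph{negative regions}. Each side $s$ borders one positive region $U^+(s)$ and one negative region $U^-(s)$. The closure $\overline U$ in $\hh$ of a region $U$ is the union of $U$ and its sides. We orient $s$ so that $h$ increases along it; then $U^+(s)$ lies on its left.

We first describe $h$ near a cusp $r$, which we move to $\infty$. Write $z=x+iy$. If $e_r=0$, then
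\begin{equation}\label{first}
h(z)=z+b+O(q)
\end{equation}
for a constant $b$, so a horodisc at $r$ lies in a positive region. If $e=e_r>0$, then
\begin{equation}\label{second}
h(z)=z+q^{-e}(b+O(q)),\qquad b\neq0.
\end{equation}
As $y\to\infty$, the periodic function $x\mapsto|q|^e\im h(x+iy)$ tends to $|b|\sin(\arg b-2\pi ex)$ in the $C^1$ topology. So, for large $y$, the set $Z$ consists of disjoint arcs asymptotic to vertical lines, $2e$ of them in each period. We call these arcs the \emph{ends} at $r$. The strips between them lie alternately in positive and negative regions, so the ends are directed alternately towards and away from $r$. Along each end $h(z)$ tends to $r$. By \eqref{count} some $e_r$ is positive, and so $Z\neq\emptyset$.

\begin{lemma}\label{cover}
The map $h$ sends each region $U$ biholomorphically onto $\hh^+$ or $\hh^-$, and it is injective on $\overline U$. For each side $s$, the image $h(s)$ is an open arc of $\Rh$ with two distinct endpoints.
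\end{lemma}

\begin{proof}
The function $y|h'|/|\im h|$ on $\hh\setminus Z$ is $\Gamma$-invariant. It is at least $2y|h'|/(1+|h|^2)$, so it has a positive lower bound on each compact subset of $\hh$. By \eqref{first} and \eqref{second} it also has one near each cusp. Hence it is at least some $\varepsilon>0$ everywhere. Any partial lift of a path of hyperbolic length $\ell$ in $\hh^\pm$ thus has hyperbolic length at most $\ell/\varepsilon$. Since $\hh$ is complete, paths lift, and $h:U\to\hh^\pm$ is a covering. It is therefore biholomorphic.

If two points of $\overline U\setminus U$ had the same image, then nearby points of $U$ would too. So $h$ is injective on $\overline U$. Suppose that $h(s)$ omits at most one point of $\Rh$. Then $s$ is the only side of $U^+(s)$ and of $U^-(s)$, so $U^+(s)\cup s\cup U^-(s)$ is open and closed in $\hh$. Thus $h$ maps $\hh$ biholomorphically onto a sphere or a once-punctured sphere, which is impossible.
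\end{proof}

\begin{lemma}\label{stab}
Let $U$ be a region whose stabilizer $\Gamma_U$ is nontrivial. Then $U$ is positive, and $\Gamma_U$ is the stabilizer of a cusp $r$ with $e_r=0$.
\end{lemma}

\begin{proof}
The inverse $\psi:\hh^\pm\to U$ of $h$ commutes with $\Gamma_U$. Since $U\neq\hh$, the Schwarz--Pick lemma shows that $\psi$, viewed as a map into $\hh$, strictly decreases hyperbolic distances. If $\gamma\in\Gamma_U$ were hyperbolic and $w$ were a point of its axis in $\hh^\pm$, then $\gamma$ would move $\psi(w)$ by less than its translation length. So $\Gamma_U$ has no hyperbolic elements. Its nontrivial elements are therefore parabolic with a common fixed point $r$, which we move to $\infty$.

Let $z\mapsto z+m$, with $m>0$, generate $\Gamma_U$. Then $e^{2\pi i\psi(w)/m}$ is a holomorphic function $F$ of $t=e^{2\pi iw/m}$. It satisfies $0<|F|<1$ and has winding number $1$ on the circles $|t|=\text{const}$. If $U$ is negative, then $F$ is defined for $|t|>1$ and extends holomorphically to $t=\infty$, so its winding number is at most $0$. Hence $U$ is positive, and $F$ extends to $t=0$ with a simple zero. It follows that $U$ contains a horodisc at $r$. Thus $e_r=0$, and the whole stabilizer of $r$ preserves $U$.
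\end{proof}

An element of $\Gamma$ that fixes a side $s$ also fixes $U^-(s)$, so $\Gamma$ acts freely on $S$. Each side therefore projects homeomorphically onto a properly embedded line in $X$, and in both directions it finishes in one of the ends described above. There are $2\sum_re_r$ ends in $X$, so \eqref{count} gives
\begin{equation}\label{sides}
\#(\Gamma\backslash S)=2\mu.
\end{equation}
Let $\fa(s)\in\Rh$ and $\fb(s)\in\Rh$ be the cusps at which $s$ begins and finishes. Since $h(z)$ tends to $r$ along an end at $r$, we have $\fa(s)\neq\fb(s)$, and
\begin{equation}\label{arc}
h(s)\text{ is the positively oriented open arc from }\fa(s)\text{ to }\fb(s).
\end{equation}
The end of $s$ at $\fb(s)$ has two neighbouring ends, both directed away from $\fb(s)$. Let $\alpha s$ be the side containing the neighbour across the negative strip, and let $\beta s$ be the side containing the neighbour across the positive strip. Then $\alpha$ and $\beta$ are permutations of $S$ that commute with $\Gamma$, and
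\[
\fa(\alpha s)=\fa(\beta s)=\fb(s).
\]

\begin{lemma}\label{regions}
Let $s\in S$.
\begin{enumerate}
\item The sides of $U^-(s)$ are $s$ and $\alpha s\neq s$. We have $\fb(\alpha s)=\fa(s)$ and $\alpha^2=1$.
\item The stabilizer of $U^+(s)$ is nontrivial; let $\fc(s)$ be the cusp it fixes. The sides of $U^+(s)$ are the $\beta^js$ with $j\in\zz$. The triple $(\fa(s),\fb(s),\fc(s))$ is positively oriented.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The curve $s$ divides $\hh$ into two Jordan domains. The one on its right contains $U^-(s)$, and by \eqref{arc} its boundary meets $\Rh$ in the closure of $h(s)$. So any other side $s'$ of $U^-(s)$ has both of its endpoints in that closure. On the other hand, $h(s')$ is disjoint from $h(s)$ by Lemma \ref{cover}. Hence $h(s')$ is the complementary arc, from $\fb(s)$ to $\fa(s)$. There is at most one such side, and $\alpha s$ is one because $\fa(\alpha s)\neq\fa(s)$.

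(2) By (1), \eqref{sides} and Lemma \ref{stab}, the surface $X$ is the disjoint union of the following pieces: $2\mu$ open arcs, $\mu$ open discs coming from negative regions, some number $\nu$ of open discs coming from positive regions with trivial stabilizer, and finitely many punctured discs. The compactly supported Euler characteristic is additive, so
\[
-\mu=-2\mu+\mu+\nu.
\]
Hence $\nu=0$, which is the first assertion.

Move $\fc(s)$ to $\infty$. The images under $h$ of the sides of $U^+(s)$ are disjoint arcs, and $z\mapsto z+1$ permutes them freely with finitely many orbits. None contains $\infty$, since it would meet its own translate. None has $\infty$ as an endpoint, since $e_\infty=0$. So they are bounded intervals whose lengths are bounded below. The intervals $h(\beta^js)$ are consecutive, so their closures cover $\rr$, and there are no other sides. Finally, $\fa(s)<\fb(s)<\infty=\fc(s)$.
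\end{proof}

Let $T(s)$ be the closed ideal triangle in $\hh$ with vertices $\fa(s)$, $\fb(s)$, $\fc(s)$. Let $W$ be the abstract group $\langle\alpha,\beta\mid\alpha^2=1\rangle$.

\begin{proposition}\label{tiling}
The group $W$ acts simply transitively on $S$. The triangles $T(s)$, $s\in S$, form a $\Gamma$-invariant triangulation of $\hh$.
\end{proposition}

\begin{proof}
By Lemma \ref{regions}, the sides of a region lie in one $W$-orbit. Since $\hh$ is connected, the action is transitive.

The triangle $T(s)$ shares its edges $\fa\fb$, $\fb\fc$, $\fc\fa$ with $T(\alpha s)$, $T(\beta s)$, $T(\beta^{-1}s)$ respectively. In each case the two triangles are positively oriented and traverse the common edge in opposite directions, so they lie on opposite sides of it. A reduced word in $\alpha,\beta^{\pm1}$ thus gives a chain of triangles that never crosses the same edge twice in succession. The half-planes that it enters are nested. Hence $T(ws)$ and $T(s)$ have disjoint interiors for $w\neq1$, and the action is free.

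The union of any finite chain is an ideal polygon. So the union of all the triangles is convex. It is also $\Gamma$-invariant, and a lattice preserves no nonempty proper convex subset of $\hh$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{sec4}

We need Teichm\"uller's theorem in the following form (see \cite{Ga}). Let $\Gamma$ and $\Gamma'$ be torsion-free lattices. Each homotopy class of orientation-preserving homeomorphisms $\Gamma\backslash\hh\to\Gamma'\backslash\hh$ contains a unique quasiconformal map of least maximal dilatation. Either this map is conformal, or its lift to $\hh$ has Beltrami coefficient $t|A|/A$, where $0<t<1$ and $A$ is a nonzero cusp form of weight $4$ on $\Gamma$.

\begin{proof}[Proof of Theorem \ref{thmA}]
Both $D^2f_0/f_0$ and $4\eta_2^{16}/\eta_1^8$ lie in $M_4(\Gamma_0(2))$ and equal $4q+O(q^2)$. So they coincide, which is \eqref{model}. By \eqref{bol}, every function $Cf_0|_{-1}\sigma$ has a zero-free second derivative.

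Conversely, suppose that $f\cdot D^nf$ is zero-free. By Proposition \ref{reduction} we have $n=2$ and $k=-1$, so Section \ref{sec3} applies to $f$. It also applies to $f_0$ on the torsion-free group $\Gamma(2)/\{\pm1\}$, for which $\mu=1$. Let $h_0$ and $S_0$ be the Newton map and the set of sides of $f_0$.

\smallskip
\emph{Step 1: an embedding of $\Gamma$ in $G:=\Gamma_0(2)/\{\pm1\}$.}
The group $G$ commutes with $h_0$, so it acts on $S_0$, and this action commutes with $W$. It is free, because an element fixing a side fixes the three vertices of its triangle. By \eqref{sides}, the subgroup $\Gamma(2)/\{\pm1\}$ of index two has two orbits. Hence $G$ acts simply transitively on $S_0$. It follows that every permutation of $S_0$ commuting with $W$ comes from a unique element of $G$.

By Proposition \ref{tiling} there is a $W$-equivariant bijection $s\mapsto s_0$ from $S$ to $S_0$. We obtain an injective homomorphism $\rho:\Gamma\to G$ with $(\gamma s)_0=\rho(\gamma)s_0$. Its image $\Gamma'$ is torsion-free and has finitely many orbits on $S_0$, so it has finite index in $G$. We call a map $\varphi$ \emph{equivariant} if $\varphi\gamma=\rho(\gamma)\varphi$ for all $\gamma\in\Gamma$.

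\smallskip
\emph{Step 2: the extremal map.}
The rule $T(s)\mapsto T(s_0)$ is an orientation-preserving isomorphism of triangulations. The group $\Gamma$ acts freely on the triangles, and also on the edges because it has no involutions. We may therefore realize this isomorphism by an equivariant homeomorphism of $\hh$, defined first on the edges and then on the triangles. Let $\varphi:\hh\to\hh$ be the equivariant lift of the extremal map in the resulting homotopy class of maps $X\to\Gamma'\backslash\hh$, and let $K$ be its maximal dilatation. By reflection, $\varphi$ extends to an equivariant $K$-quasiconformal homeomorphism of $\Ch$.

We claim that $\varphi(\fb(s))=\fb(s_0)$. Let $\gamma\in\Gamma$ be a parabolic element fixing $\fb(s)$. The sides that finish at $\fb(s)$ are the $(\alpha\beta)^js$, so $\gamma s=(\alpha\beta)^js$ for some $j$. Then $\rho(\gamma)s_0=(\alpha\beta)^js_0$, so $\rho(\gamma)$ fixes $\fb(s_0)$. But the only fixed point of $\rho(\gamma)=\varphi\gamma\varphi^{-1}$ is $\varphi(\fb(s))$, which proves the claim. Since $\fa(s)=\fb(\alpha s)$, we also have $\varphi(\fa(s))=\fa(s_0)$. Now \eqref{arc} gives
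\begin{equation}\label{match}
\varphi(h(s))=h_0(s_0)\qquad\text{for all }s\in S.
\end{equation}

\smallskip
\emph{Step 3: pulling back.}
For a region $U=U^\pm(s)$ put $U_0=U^\pm(s_0)$. By Lemma \ref{regions}, this is a well-defined bijection between the regions of $h$ and those of $h_0$. By Lemma \ref{cover} and \eqref{match}, the formula
\[
\Phi=(h_0|_{\overline{U_0}})^{-1}\circ\varphi\circ h
\]
defines a homeomorphism $\overline U\to\overline{U_0}$. The two definitions along a side agree. We obtain an equivariant homeomorphism $\Phi$ of $\hh$ with $h_0\Phi=\varphi h$. Since $h$ and $h_0$ are locally biholomorphic, $\Phi$ is $K$-quasiconformal.

Moving along the geodesic from $\varphi(z)$ to $\Phi(z)$ gives an equivariant homotopy. By the uniqueness in Teichm\"uller's theorem, $\Phi=\delta\varphi$ for some $\delta\in\Gamma'$. Equivariance shows that $\delta$ is central in $\Gamma'$, so $\delta=1$. Therefore
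\begin{equation}\label{conj}
h_0\circ\varphi=\varphi\circ h\qquad\text{on }\hh.
\end{equation}

\smallskip
\emph{Step 4: $\varphi$ is conformal.}
Otherwise its Beltrami coefficient on $\hh$ is $t|A|/A$ as above. Compare the Beltrami coefficients of the two sides of \eqref{conj} on a positive region $U$. We find that the meromorphic function $A(h)h'^2/A$ is real and positive almost everywhere on $U$, so it is a constant $C$. With $\psi=(h|_U)^{-1}$ this reads
\[
A(w)=C\,A(\psi(w))\,\psi'(w)^2,\qquad w\in\hh.
\]
If $s$ is a side of $U$, then $\psi$ continues analytically across $h(s)$ with values in $\hh$. Hence $A$ continues analytically across a real interval. This interval contains a cusp $r$ of $\Gamma$, and $A(r+iy)$ tends to zero faster than every power of $y$ as $y\to0^+$. So $A=0$, a contradiction.

Thus $\varphi$ is given by some $\sigma\in\SL_2(\rr)$, and
\begin{equation}\label{inside}
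\sigma\Gamma\sigma^{-1}\subset G.
\end{equation}
By \eqref{conj}, $h=\sigma^{-1}h_0\sigma$ is the Newton map of $f_0|_{-1}\sigma$. Since $f'/f=1/(z-h)$, the functions $f$ and $f_0|_{-1}\sigma$ are proportional.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corA}]
Put $f_1=\eta_1^2/\eta_2^4$. The identity for $f_1$ follows from \eqref{model} and \eqref{bol} under $z\mapsto-1/(2z)$, with the constant read off from the leading term $q^{-1/4}$. The other two follow under $z\mapsto z+\frac12$, since $\eta(z+\frac12)$ is a constant multiple of $\eta_2^3/(\eta_1\eta_4)$.

Conversely, suppose that $D^nf$ is a nonzero multiple of an eta quotient. By Theorem \ref{thmA}, $n=2$ and $f=Cf_0|_{-1}\sigma$. By \eqref{inside}, $\sigma\infty$ is a cusp of $\Gamma_0(2)$, so we may assume that it is $\infty$ or $0$. Then $f$ is a multiple of $f_0(tz+b)$ or $f_1(tz+b)$, with $t>0$ and $b\in\rr$. After division by their leading terms, these functions begin with
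\[
1+4e^{2\pi ib}q^t\qquad\text{and}\qquad 1-2e^{2\pi ib}q^t.
\]
For an eta quotient the resulting series lies in $\zz[[q]]$. Hence $t\in\nn$ and $b\in\frac12\zz$, which gives the four functions.
\end{proof}

\section{First order derivatives}\label{sec5}

Let $\UU$ be the multiplicative group of all modular units modulo constants. It is torsion-free, and we write $\UU^m$ for its subgroup of $m$-th powers. We use the same letter for a unit and its class. A unit $u$ on $\Gamma(N)$ has an expansion
\[
u=C\,q^{\ord u}\,u^*,\qquad \ord u\in\tfrac1N\zz,\quad u^*\in1+q^{1/N}\cc[[q^{1/N}]].
\]
We call a series \emph{integral} if its coefficients are algebraic integers. The first two lemmas restate known results.

\begin{lemma}\label{integral}
Let $u\in\UU$ and $m\in\nn$. Then $u\in\UU^m$ if and only if $(u^*)^{1/m}$ is integral. In particular, $u^*$ is integral.
\end{lemma}

\begin{proof}
Some power of $u$ is a constant times a product of integer powers of Siegel functions \cite[Chapter 2]{KL}. So some power of $u^*$ has cyclotomic integer coefficients. The coefficients of $u^*$ then lie in the same cyclotomic field. They have bounded denominators, by \cite[Theorem 3.52]{Sh} applied to the product of $u$ with a power of $\eta^{24}$. By Gauss's lemma $u^*$ is integral (compare \cite[Chapter 4]{KL}). Applying this to an $m$-th root of $u$ gives one implication.

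For the converse we use the theorem of Calegari, Dimitrov and Tang: a modular form on a subgroup of finite index in $\SL_2(\zz)$, holomorphic on $\hh$ and meromorphic at the cusps, whose expansion is integral, is modular for a congruence subgroup. This is \cite[Theorem 1.0.1]{CDT}, with the extension to number fields given there. It applies to a constant multiple of $u^{1/m}$, after multiplication by a power of $\eta^{24}$.
\end{proof}

For $u$ on $\Gamma(N)$, let $\|u\|$ be the average of $|\ord(u\circ\gamma)|$ over $\gamma\in\Gamma(N)\backslash\SL_2(\zz)$. It does not depend on $N$ and is invariant under $\SL_2(\zz)$. It satisfies $\|uv\|\leq\|u\|+\|v\|$ and $\|u^m\|=|m|\,\|u\|$.

\begin{lemma}\label{gap}
If $u$ is a nonconstant modular unit, then $\|u\|\geq7/400>2/115$.
\end{lemma}

\begin{proof}
Let $I$ be the index of the image of $\Gamma(N)$ in $\PSL_2(\zz)$. Then $I\|u\|$ is the total number of zeros and poles of $u$ on $X(N)$, which is $2\deg u$. By \cite[Theorem 0.1]{Ab}, every nonconstant meromorphic function on $X(N)$ has degree at least $7I/800$.
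\end{proof}

Let $\mathbb{A}_f$ be the ring of finite adeles, and let $\mathcal K(N)$ be the kernel of $\SL_2(\widehat\zz)\to\SL_2(\zz/N\zz)$. Given $u$ on $\Gamma(N)$ and $\sigma\in\SL_2(\mathbb{A}_f)$, strong approximation provides a $\gamma\in\SL_2(\qq)\cap\mathcal K(N)\sigma$, and we put $u^\sigma=u\circ\gamma$. This is the usual right action of $\SL_2(\mathbb{A}_f)$ on $\UU$. Its stabilizers are open, and $\SL_2(\widehat\zz)$ preserves $\|\cdot\|$. For $g\in\GL_2(\qq)^+$ we have $(u\circ g)^{g^{-1}\sigma g}=u^\sigma\circ g$. We regard $\SL_2(\qq_p)$ as a subgroup of $\SL_2(\mathbb{A}_f)$, write $v_p$ for the valuation with $v_p(p)=1$, and put
\[
n_p(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix}\in\SL_2(\qq_p).
\]

\begin{lemma}\label{compact}
If $u\notin\UU^p$, then the group $K_p(u)=\{\sigma\in\SL_2(\qq_p):u^\sigma/u\in\UU^p\}$ is compact.
\end{lemma}

\begin{proof}
This group is open, and by a theorem of Tits every proper open subgroup of $\SL_2(\qq_p)$ is compact \cite{Pr}. Suppose that $K_p(u)=\SL_2(\qq_p)$. Let $u$ be a unit on $\Gamma(N)$, and let $r$ be such that $p^r\equiv1$ modulo the prime-to-$p$ part of $N$. The element $\diag(p^r,p^{-r})$ of $\SL_2(\qq_p)$ sends $u$ to $u(p^{2r}z)$. By Lemma \ref{integral}, the series $\big(u^*(z)/u^*(p^{2r}z)\big)^{1/p}$ is integral. It agrees with $(u^*)^{1/p}$ in all exponents below $p^{2r}/N$, and $r$ can be arbitrarily large. So $(u^*)^{1/p}$ is integral. By Lemma \ref{integral} again, $u\in\UU^p$, a contradiction.
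\end{proof}

The next lemma turns the hypothesis on the derivative into an invariance property of $u$.

\begin{lemma}\label{key}
Let $u$ be a modular unit with zero-free derivative. Let $\gamma\in\SL_2(\zz)$, and suppose that $a=\ord(u\circ\gamma)\neq0$. Let $\nu\geq1$, and let $b\in\qq_p$ satisfy $v_p(ab)\geq\nu-1$. Then $\sigma=\gamma\,n_p(b)\,\gamma^{-1}\in\SL_2(\qq_p)$ satisfies
\[
u^\sigma/u\in\UU^{p^\nu}.
\]
\end{lemma}

\begin{proof}
Replacing $u$ by $u\circ\gamma$, we may assume that $\gamma=1$. Let $u$ be a unit on $\Gamma(N)$. Since $\eta^4$ is a zero-free form of weight $2$ on $\Gamma(6)$, the function $Du/(u\eta^4)$ is a modular unit. By Lemma \ref{integral},
\[
\frac{Du}{u}=a\Big(1+\sum_tc_tq^t\Big),\qquad\text{and so}\qquad\log u^*=\sum_t\frac{ac_t}{t}\,q^t,
\]
where $t$ runs over $\frac1N\nn$ and the $c_t$ are algebraic integers.

Choose $b'\in N\zz[1/p]$ so close to $b$ in $\qq_p$ that $b'-b\in N\zz_p$ and $v_p(ab')\geq\nu-1$. Then $u^\sigma(z)=u(z+b')$. The integral series $R=(u^\sigma/u)^*$ satisfies
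\[
\log R=\sum_t\frac{ac_t}{t}\big(e^{2\pi itb'}-1\big)q^t.
\]
Fix any extension of $v_p$ to $\overline\qq$. Since $tb'\in\zz[1/p]$, a nonzero term has $v_p(tb')=-j$ for some $j\geq1$, and then $e^{2\pi itb'}$ has order $p^j$. The coefficient of this term has valuation at least
\[
v_p(ab')+j+\frac1{p^{j-1}(p-1)}\geq\nu+\frac1{p-1}.
\]
As $v_p(m!)\leq m/(p-1)$, the series $R^{1/p^\nu}=\exp(p^{-\nu}\log R)$ is integral at the primes above $p$. It is integral at all other primes by the binomial theorem. Lemma \ref{integral} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Let $u$ be a modular unit with zero-free derivative. By Lemma \ref{gap}, $u$ is a power of an element of $\UU$ that is not a proper power. That element also has a zero-free derivative. So we may assume that $u\notin\UU^p$ for every prime $p$.

\smallskip
\emph{Step 1: the choice of $g$.}
By Lemma \ref{compact}, $K_p(u)$ preserves a lattice $\Lambda_p\subset\qq_p^2$. For almost all $p$ this group contains $\SL_2(\zz_p)$, and we may take $\Lambda_p=\zz_p^2$. The $\Lambda_p$ are then the completions of a lattice $\Lambda=g\zz^2$ with $g\in\GL_2(\qq)^+$. We replace $u$ by $u\circ g$, so that
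\[
K_p(u)\subset\SL_2(\zz_p)\qquad\text{for all }p.
\]

Let $\gamma\in\SL_2(\zz)$ and suppose that $a=\ord(u\circ\gamma)\neq0$. Lemma \ref{key} with $\nu=1$ gives $\gamma\,n_p(1/a)\,\gamma^{-1}\in K_p(u)$. Hence $1/a\in\zz_p$ for all $p$. Thus every nonzero $\ord(u\circ\gamma)$ is the reciprocal of an integer. In particular,
\begin{equation}\label{normone}
\|u\|\leq1.
\end{equation}

Call $\gamma$ \emph{good} if $|\ord(u\circ\gamma)|\geq1/114$. In that case $1/\ord(u\circ\gamma)$ divides $L$. If $\delta$ is the proportion of good cosets in the average defining $\|u\|$, then $\|u\|\leq\delta+1/115$. By Lemma \ref{gap},
\begin{equation}\label{density}
\delta>1/115.
\end{equation}

\smallskip
\emph{Step 2: unipotent elements that fix $u$.}
Fix a prime $p$ and put $\nu=v_p(L)+1$, so that $p^\nu\geq115$. Let $\gamma$ be good, let $b\in L^2\zz_p$, and put $\sigma=\gamma\,n_p(b)\,\gamma^{-1}$. By Lemma \ref{key}, $u^\sigma/u=w^{p^\nu}$ for some $w\in\UU$. Since $\sigma\in\SL_2(\zz_p)$, the bound \eqref{normone} gives $\|w\|\leq2/115$. By Lemma \ref{gap}, $w$ is constant. So $\sigma$ fixes $u$ in $\UU$.

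\smallskip
\emph{Step 3: the level.}
The first column of $\gamma$ is equidistributed in $\mathbb{P}^1(\zz/p^\nu\zz)$, which has more than $115$ points. By \eqref{density}, there are two good matrices whose first columns $\xi,\xi'$ give different points. Then $d=\det(\xi,\xi')$ is not divisible by $p^\nu$, so $d$ divides $L$ in $\zz_p$.

Put $M=L^2d$. If $\gamma$ has first column $\xi$, then $\gamma\,n_p(b)\,\gamma^{-1}$ is the map $y\mapsto y+b\det(\xi,y)\xi$. Hence, in the basis $\xi,\xi'$, the stabilizer of $u$ contains all upper and all lower unipotent matrices with off-diagonal entry in $M\zz_p$.

The group they generate contains every matrix in $\SL_2(\zz_p)$ that is congruent to $1$ modulo $M^2$. This is standard if $M$ is a unit. Otherwise such a matrix is the product of a lower unipotent, a diagonal and an upper unipotent matrix, each congruent to $1$ modulo $M^2$. The diagonal factor is $\diag(t,t^{-1})$ with $t=1+xy$ and $x,y\in M\zz_p$, and it lies in the group because
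\[
\begin{pmatrix}1&x\\0&1\end{pmatrix}\begin{pmatrix}1&0\\y&1\end{pmatrix}
=\begin{pmatrix}1&0\\y/t&1\end{pmatrix}\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix}\begin{pmatrix}1&x/t\\0&1\end{pmatrix}.
\]
Returning to the standard basis, we see that $u$ is fixed by all matrices in $\SL_2(\zz_p)$ that are congruent to $1$ modulo $dM^2$. This modulus divides $L^7$ in $\zz_p$.

This holds for every $p$, and the stabilizer of $u$ is open, so the stabilizer contains $\mathcal K(L^7)$. In other words, $u\circ\gamma$ is a constant multiple of $u$ for each $\gamma\in\Gamma(L^7)$. Therefore $Du/u\in M_2(\Gamma(L^7))$.

\smallskip
\emph{Step 4: finiteness.}
The divisor of $Du/u$ on $X(L^7)$ is effective, has a fixed degree and is supported on the cusps. So there are finitely many possibilities for $Du/u$ up to a scalar. If two nonconstant units have proportional logarithmic derivatives, then the ratio is rational, as one sees at a cusp where their orders are nonzero. If neither is a proper power in the torsion-free group $\UU$, the ratio is $\pm1$. This leaves finitely many classes $u\in\UU$.
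\end{proof}

\begin{proof}[Proof of Corollary \ref{corB}]
By Corollary \ref{corA} it is enough to treat order one. Let $f$ be an eta quotient of weight zero with zero-free derivative. Write $f=u^m$ in $\UU$, where $u$ is not a proper power, and let $\Lambda$ be the lattice attached to $u$ in Step 1 above. We have shown that $u$ is fixed by every $\gamma\in\SL_2(\qq)$ with $(\gamma-1)\Lambda\subset L^7\Lambda$.

The class of $f$, and hence that of $u$, is fixed by some $\Gamma_0(N)$, and so by its closure in $\SL_2(\widehat\zz)$. Thus $\Lambda_p$ is stable under $\diag(t,t^{-1})$ for all $t\in\zz_p^\times$. We can choose $t$ with $v_p(t^2-1)=v_p(24)$. It follows that $24\pi_i\Lambda\subset\Lambda$ for the two coordinate projections $\pi_i$. The lattice $\Lambda'=\pi_1\Lambda\oplus\pi_2\Lambda$ therefore satisfies $24\Lambda'\subset\Lambda\subset\Lambda'$. So $u$ is fixed by every $\gamma\in\SL_2(\qq)$ with $(\gamma-1)\Lambda'\subset24L^7\Lambda'$.

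Since $\Lambda'$ is the image of $\zz^2$ under a positive diagonal matrix, there is a $t\in\qq_{>0}$ for which the logarithmic derivative of $f(tz)$ is a zero-free element of $M_2(\Gamma(24L^7))$. As in Step 4, there are finitely many such forms up to scalars, and each determines $f(tz)$ up to a rational power.
\end{proof}

\end{document}
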